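# A short proof that all positive powers of a positive stable variable are self-decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a positive $\alpha$-stable random variable. M. Wang recently proved that $Z^p$ is infinitely divisible for every $p>0$, and that in certain ranges it is a generalized gamma convolution or has a hyperbolically completely monotone density. We give a simpler proof of the whole theorem. Small powers, which are the main case, follow from two beta integrals and a convexity argument. All the other assertions follow from one lemma applied to geometric series. The proof also shows that $Z^p$ is self-decomposable for every $p>0$, which answers a question of Bosch and Simon.

## 1. Introduction

Fix $0<\alpha<1$ and let $Z>0$ satisfy $\mathbb E e^{-\lambda Z}=e^{-\lambda^\alpha}$. We write ID for infinitely divisible. A nonnegative random variable $X$ is

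- *self-decomposable* (SD) if, for every $c\in(0,1)$, one has $X\overset d=cX+X_c$ for some $X_c$ independent of $X$;
- a *generalized gamma convolution* (GGC) if it is a limit in law of finite sums of independent gamma variables;
- *HCM* if it has a hyperbolically completely monotone density. A function $f$ on $(0,\infty)$ is called HCM if, for every $u>0$, the product $f(uv)f(u/v)$ is completely monotone in $v+1/v$.

One has $\mathrm{HCM}\subset\mathrm{GGC}\subset\mathrm{SD}\subset\mathrm{ID}$; see [2].

**Theorem.**

1. *$Z^p$ is SD, and hence ID, for every $p>0$.*
2. *$Z^p$ is a GGC if $p\ge\alpha/2$, or if $1/\alpha$ is an integer and $p>0$.*
3. *$Z^p$ is HCM if $\alpha\le 1/2$ and $p\ge1$.*

### Previous results

With ID in place of SD in part 1, this is the main theorem of Wang [13, Theorem 1.1]. Part 3 is due to Bosch and Simon [6], and Fourati [8] gave another proof. The range $p\ge\alpha/2$ in part 2 was indicated in [6, §3.2] and proved in detail in [13].

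Self-decomposability was proved for $p=\alpha$ by Patie [11], and for $\alpha=1/2$ by Bosch and Simon [4], who asked whether it holds for all $\alpha$ and all $p>0$. In [13] this question is left open for $0<p<\alpha/2$ when $1/\alpha$ is not an integer.

The preprints [12, 14] announce that GGC is closed under powers greater than one. This does not reach the small powers considered here, and we do not use it.

### What is new

**Small powers.** Wang's proof of infinite divisibility combines five ingredients:

- Kanter's factorization [10];
- the theorem of Jedidi and Simon [9] that powers of Kanter's variable are shifted mixtures of exponentials;
- the theorem of Bosch and Simon [5] that negative powers of gamma variables are GGC, which rests on [3];
- a proposition on products, proved by gamma approximation and the theory of Stieltjes functions;
- the infinite divisibility of mixtures of exponentials.

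We use none of these five. In view of part 2, it is enough to treat $p<\alpha$, and Section 2 does this without any GGC theory. The new step is formula (4), which makes the hypothesis of a standard criterion of Bertoin and Yor [1] immediate. That criterion was applied to other cases in [4, 5, 11], and we include its short proof. The argument gives SD directly, which settles the question of [4].

**The remaining assertions.** In [13], part 2 goes through a four-case lemma on beta variables. That lemma uses the classification [5, Theorem 2], two beta product identities, and Bondesson's theorems on exponentials and on products of GGCs. Part 3 is quoted from [6]. Here both parts follow from Lemma 3, which is proved in full. Of the results just listed, we quote only the product theorem.

The ideas of using infinite beta products, and of splitting off a gamma factor in part 3, come from [6]. The density computation in Lemma 3 is one case of [5, Theorem 2]. Our contribution in Section 3 is the free parameter $h$, which replaces the case analysis.

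We do not reprove the auxiliary results of [13], nor the remark there that $Z^p$ belongs to the Bondesson class.

### Two elementary facts

For $s>0$, Tonelli's theorem gives

$$
\mathbb E Z^{-s}=\frac1{\Gamma(s)}\int_0^\infty\lambda^{s-1}e^{-\lambda^\alpha}\,d\lambda
=\frac{\Gamma(s/\alpha)}{\alpha\,\Gamma(s)}=\frac{\Gamma(1+s/\alpha)}{\Gamma(1+s)}. \tag{1}
$$

Both halves of the proof use the function

$$
k(x)=\frac1{e^{\alpha x}-1}-\frac1{e^x-1}=\sum_{n\ge1}e^{-n\alpha x}-\sum_{n\ge1}e^{-nx},\qquad x>0. \tag{2}
$$

It is positive. It is also decreasing, since $\sinh(\alpha x/2)\le\alpha\sinh(x/2)$ gives

$$
k'(x)=\frac1{4\sinh^2(x/2)}-\frac{\alpha}{4\sinh^2(\alpha x/2)}<0 .
$$

## 2. Self-decomposability of small powers

The following lemma is a form of [1, Proposition 2]; see also [4, 11].

**Lemma 1.** *Let $X>0$ and $M(s)=\mathbb EX^{-s}$, and assume $M(n)\le Cn!$ for all integers $n\ge0$. Suppose that*

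$$
\frac{M(s+1)}{sM(s)}=\int_0^\infty e^{-sx}T(x)\,dx\qquad(s>0), \tag{3}
$$

*where $T:(0,\infty)\to[0,\infty)$ is nonincreasing and convex. Then $X$ is SD.*

*Proof.* Multiplying (3) by $s$ and letting $s\downarrow0$ gives $m:=T(\infty)=M(1)>0$. By convexity, $T(x)=m+\int(y-x)_+\,\Pi(dy)$, where $\Pi=T''$ is a positive measure on $(0,\infty)$. Hence

$$
\psi(s):=\frac{sM(s+1)}{M(s)}=ms+\int_0^\infty(e^{-sy}-1+sy)\,\Pi(dy).
$$

Since $\psi(1)<\infty$, we have $\int (y\wedge y^2)\,\Pi(dy)<\infty$. So there is a Lévy process $\xi$ with no positive jumps such that $\mathbb Ee^{s\xi_t}=e^{t\psi(s)}$ and $\mathbb E\xi_1=m$. By the law of large numbers, $\xi_t/t\to m>0$ almost surely. Therefore

$$
I_t=\int_t^\infty e^{-\xi_u}\,du
$$

is finite. For every finite stopping time $\tau$, the variable $e^{\xi_\tau}I_\tau$ is a copy of $I_0$, independent of the path up to time $\tau$.

Given $c\in(0,1)$, let $\tau$ be the first passage time of $\xi$ above $-\log c$. There are no positive jumps, so $e^{-\xi_\tau}=c$ and

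$$
I_0=\int_0^\tau e^{-\xi_u}\,du+c\,\bigl(e^{\xi_\tau}I_\tau\bigr).
$$

Thus $I_0$ is SD.

It remains to show that $I_0\overset d=X$. Put $\mu(s)=\mathbb EI_0^{-s}$. This is finite for $s>0$, because $I_0^{-s}\le\int_0^1e^{s\xi_t}\,dt$ by Jensen's inequality. Taking expectations in

$$
I_1^{-s}-I_0^{-s}=s\int_0^1e^{-\xi_t}I_t^{-s-1}\,dt
$$

gives

$$
\bigl(e^{\psi(s)}-1\bigr)\mu(s)=s\,\mu(s+1)\,\frac{e^{\psi(s)}-1}{\psi(s)}.
$$

Hence $\mu(s+1)/\mu(s)=M(s+1)/M(s)$ for $s>0$, and by continuity for $s=0$. So $1/I_0$ and $1/X$ have the same integer moments. These are at most $Cn!$, so they determine the law. ∎

**Proposition 2.** *If $0<p<\alpha$, then $Z^p$ is SD.*

*Proof.* Put $q=p/\alpha<1$ and $M(s)=\mathbb EZ^{-ps}$. By (1), $M(n)=\Gamma(1+qn)/\Gamma(1+pn)\le 2\,n!$, and

$$
\frac{M(s+1)}{sM(s)}=q\,\frac{\Gamma(ps)}{\Gamma(ps+p)}\cdot\frac{\Gamma(qs+q)}{\Gamma(qs+1)}.
$$

Each quotient on the right is a beta integral:

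$$
\int_0^r t^{ps-1}(r-t)^{p-1}\,dt=r^{ps+p-1}\,\frac{\Gamma(p)\Gamma(ps)}{\Gamma(ps+p)},
\qquad
\int_0^1\frac{r^{ps+p-1}}{(1-r^\alpha)^q}\,dr=\frac{\Gamma(1-q)\Gamma(qs+q)}{\alpha\,\Gamma(qs+1)}.
$$

Combining them by Tonelli's theorem, we get

$$
\frac{M(s+1)}{sM(s)}=\frac{p}{\Gamma(p)\Gamma(1-q)}\int_0^1t^{ps-1}\int_t^1\frac{(r-t)^{p-1}}{(1-r^\alpha)^q}\,dr\,dt .
$$

In the inner integral substitute $r=u+(1-u)t$, with $0<u<1$. Then $r-t=u(1-t)$ and $1-r=(1-u)(1-t)$, so

$$
(r-t)^{p-1}\,dr=u^{p-1}(1-u)^{-p}(1-r)^p\,du .
$$

Finally put $t=e^{-x/p}$. This gives (3) with

$$
T(x)=\frac1{\Gamma(p)\Gamma(1-q)}\int_0^1G\bigl(y_u(x)\bigr)\,u^{p-1}(1-u)^{-p}\,du, \tag{4}
$$

where

$$
G(y)=\frac{(1-e^{-y})^p}{(1-e^{-\alpha y})^q},\qquad y_u(x)=-\log\bigl(u+(1-u)e^{-x/p}\bigr)>0 .
$$

Since $q\alpha=p$, we have

$$
G'=-pkG<0,\qquad G''=(p^2k^2-pk')\,G>0 .
$$

Each $y_u$ is increasing and concave, because $p\,y_u'(x)=(1-u)/(ue^{x/p}+1-u)$. Hence each $G\circ y_u$ is decreasing and convex.

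By (4), $T$ is nonincreasing and convex. It is finite on $(0,\infty)$, since it is nonincreasing and has a finite Laplace transform. Lemma 1 now applies. ∎

## 3. The GGC and HCM properties

We use three general facts, none of which concerns stable laws.

- **(A)** GGC contains the nonnegative constants. It is closed under positive scaling, adding a positive constant, and limits in law [2, Chapter 3].
- **(B)** HCM functions are closed under products and pointwise limits. They include $Cx^b$ and $(1+ax)^{-d}$ for $C,a>0$, $b\in\mathbb R$, $d\ge0$, and hence the Laplace transform of every GGC. If $X$ is HCM, then so is $CX^r$ for $|r|\ge1$ [2, Chapter 5].
- **(C)** A product of two independent GGCs is a GGC [3, Theorem 1].

Call a measurable function $\kappa\ge0$ on $(0,\infty)$ *admissible* if $\int_0^\infty x\kappa(x)\,dx<\infty$. For such $\kappa$, let $\log Y_\kappa$ be the centred ID variable with Lévy measure $\kappa(x)\,dx/x$ and no Gaussian part. Thus

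$$
\mathbb EY_\kappa^{-s}=\exp\int_0^\infty(e^{-sx}-1+sx)\,\kappa(x)\,\frac{dx}x\qquad(s\ge0), \tag{5}
$$

and $\operatorname{Var}(\log Y_\kappa)=\int_0^\infty x\kappa(x)\,dx$. If $\kappa=\sum_n\kappa_n$ with $\kappa_n\ge0$, then the independent products $Y_{\kappa_1}\cdots Y_{\kappa_n}$ converge in law to $Y_\kappa$. Indeed, the logarithm of the remaining factor is centred and its variance tends to zero.

Malmstén's formula [7, 1.9(1)] gives, after rescaling, for $a,h>0$ and $s\ge0$,

$$
\frac{\Gamma((a+s)/h)}{\Gamma(a/h)}=\exp\left(c_{a,h}\,s+\int_0^\infty(e^{-sx}-1+sx)\,\frac{e^{-ax}}{1-e^{-hx}}\,\frac{dx}x\right), \tag{6}
$$

where $c_{a,h}$ is a real constant. Write $X\simeq X'$ if $X\overset d=CX'$ for some constant $C>0$. A Mellin transform that is finite on $[0,\infty)$ determines the law, so (1) and (6) show that

$$
Z\simeq Y_k. \tag{7}
$$

**Lemma 3.** *Let $0<p\le h\le2p$, and let $\kappa$ be admissible. Suppose that*

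$$
(1-e^{-hx})\,\kappa(x)=\sum_n\bigl(e^{-a_nx}-e^{-b_nx}\bigr),\qquad\text{with } h-p<a_n\le b_n .
$$

*Then $Y_\kappa^p$ is a GGC.*

*Proof.* Discard the zero terms, and cut each interval $[a_n,b_n]$ into pieces of length at most $h$. By (A) and (C), it suffices to treat a single term

$$
\kappa(x)=\frac{e^{-ax}-e^{-bx}}{1-e^{-hx}},\qquad h-p<a<b\le a+h .
$$

Put $\beta=(b-a)/h\in(0,1]$ and $\gamma=h/p\in[1,2]$. By (6), $Y_\kappa\simeq B^{-1/h}$, where $B$ has the beta law with parameters $(a/h,\beta)$. Hence $Y_\kappa^p\simeq B^{-1/\gamma}$. The density of $B^{-1/\gamma}-1$ is proportional to

$$
x^{\beta-1}\,(1+x)^{-(b+p-h)/p}\,R(1+x)^{\beta-1},\qquad R(y)=\frac{y^\gamma-1}{y-1}.
$$

Since $\mathrm{HCM}\subset\mathrm{GGC}$, it is enough to show that this function is HCM. The first two factors are HCM by (B). So is the third when $\gamma=1$ or $\gamma=2$, as then $R(1+x)$ equals $1$ or $2+x$.

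For $1<\gamma<2$, consider

$$
F(y)=\frac{R'(y)}{R(y)}=\frac{\gamma y^{\gamma-1}}{y^\gamma-1}-\frac1{y-1}.
$$

In $\mathbb C\setminus(-\infty,0]$, the equation $y^\gamma=1$ has only the root $y=1$, where the two poles cancel. So $F$ is holomorphic in this slit plane. It is continuous up to each side of the cut, is bounded near $0$, and tends to $0$ at infinity. Cauchy's formula on a keyhole contour therefore gives

$$
F(y)=\int_0^\infty\frac{\rho(t)}{y+t}\,dt,\qquad
\rho(t)=-\frac1\pi\operatorname{Im}F(-t+i0)=\frac{-\gamma\,t^{\gamma-1}\sin\pi\gamma}{\pi\,|t^\gamma e^{i\pi\gamma}-1|^2}>0 .
$$

Integrating over $y\in[1,1+x]$, we obtain

$$
R(1+x)^{\beta-1}=\gamma^{\beta-1}\exp\left(-(1-\beta)\int_0^\infty\log\Bigl(1+\frac{x}{1+t}\Bigr)\rho(t)\,dt\right).
$$

Approximating the integral by Riemann sums and using (B) shows that this function is HCM. ∎

## 4. Proof of the Theorem

**Part 2.** By (7), it suffices to check the hypothesis of Lemma 3 for $\kappa=k$.

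Suppose that $1/\alpha$ is an integer. By (2), $k(x)=\sum_a e^{-ax}$, where $a$ runs over the positive multiples of $\alpha$ that are not integers. Thus

$$
(1-e^{-px})\,k(x)=\sum_a\bigl(e^{-ax}-e^{-(a+p)x}\bigr),
$$

and Lemma 3 applies with $h=p$, for every $p>0$.

Now let $\alpha$ be arbitrary and $p\ge\alpha/2$. Take $h=N\alpha$ with $N=\lceil p/\alpha\rceil$, so that $p\le h<p+\alpha$. We also have $h\le2p$: either $N=1$ and $h=\alpha\le2p$, or $p>\alpha$ and $h<p+\alpha<2p$. By (2),

$$
(1-e^{-hx})\,k(x)=\sum_{n=1}^N\bigl(e^{-n\alpha x}-e^{-nx}\bigr)+\sum_{n\ge1}\bigl(e^{-(n+N\alpha)x}-e^{-(n+N)x}\bigr).
$$

Each term has the form $e^{-ax}-e^{-bx}$ with $b>a\ge\alpha>h-p$. So Lemma 3 applies again.

**Part 1.** For $p<\alpha$ this is Proposition 2. For $p\ge\alpha$ it follows from part 2, since $\mathrm{GGC}\subset\mathrm{SD}$.

**Part 3.** Let $\alpha\le1/2$, and define

$$
\ell(x)=\frac{e^{-\alpha x}-e^{-(1-\alpha)x}}{(1-e^{-x})(1-e^{-\alpha x})}
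=\frac1{1-e^{-x}}\sum_{n\ge1}\bigl(e^{-n\alpha x}-e^{-(n\alpha+1-2\alpha)x}\bigr).
$$

This function is nonnegative, is $O(1/x)$ at $0$, and decays exponentially, so it is admissible. By Lemma 3 with $p=h=1$, the variable $W=Y_\ell$ is a GGC. By (B), the probability density

$$
f(y)=\frac{y^{\alpha-1}\,\mathbb Ee^{-yW}}{\Gamma(\alpha)\,\mathbb EW^{-\alpha}},\qquad y>0,
$$

is HCM. By (5) and (6), there is a real constant $c$ such that, for all $s\ge0$,

$$
\begin{aligned}
\int_0^\infty y^sf(y)\,dy&=\frac{\Gamma(\alpha+s)}{\Gamma(\alpha)}\cdot\frac{\mathbb EW^{-\alpha-s}}{\mathbb EW^{-\alpha}}\\
&=\exp\left(cs+\int_0^\infty(e^{-sx}-1+sx)\,e^{-\alpha x}\Bigl(\frac1{1-e^{-x}}+\ell(x)\Bigr)\frac{dx}x\right).
\end{aligned}
$$

Moreover,

$$
e^{-\alpha x}\Bigl(\frac1{1-e^{-x}}+\ell(x)\Bigr)=\frac{e^{-\alpha x}-e^{-x}}{(1-e^{-x})(1-e^{-\alpha x})}=k(x).
$$

By (7), $f$ is therefore the density of a constant multiple of $1/Z$. So $1/Z$ is HCM, and by (B) so is $Z^p=(1/Z)^{-p}$ for every $p\ge1$. ∎
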